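\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Discrepancy beyond the method of moments]
{On the value-distribution of iterated integrals of the logarithm of the
Riemann zeta-function: Discrepancy beyond the method of moments}
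\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the discrepancy in the Bohr--Jessen limit theorem for
$\log\zeta(\s+it)$ and its iterated integrals, for every $\s>1/2$.
Put $\vartheta=\max\{\s,2\s-1\}$. The error is at most
$(\log T)^{-3\vartheta/2+o(1)}$ for all rectangles, and at most
$(\log T)^{-2\vartheta+o(1)}$ in mean square over half-planes or over the
positions of a rectangle. The main tool is a differencing inequality that
controls the characteristic function at frequencies which moments do not reach.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of main results}}

\subsection{Introduction}
The values of the Riemann zeta-function on a vertical line are described by a
random Euler product, and our subject is the accuracy of this description.
For a measurable function $f$ we write
\[
\EE_T f=\frac1T\int_T^{2T}f(t)\,dt,\qquad
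\PP_T(f(t)\in A)=\EE_T\mathbf 1_A(f(t)).
\]
Let $X(p)$, for $p$ prime, be independent and uniformly distributed on the
unit circle. Extend $X$ completely multiplicatively, and put
$\zeta(\s,X)=\prod_p(1-X(p)p^{-\s})^{-1}$. The theory starts from the following result.

\begin{theorem*}[Bohr and Jessen \cite{BJ}]
If $\s>1/2$ and $\cR\subset\CC$ is an axis-parallel rectangle, then
$\PP_T(\log\zeta(\s+it)\in\cR)$ tends to $\PP(\log\zeta(\s,X)\in\cR)$ as $T\to\infty$.
\end{theorem*}

Here $\log\zeta$ is continued horizontally from $+\infty$. Following Endo,
Inoue, and Mine \cite{EIM}, we set $\te_0=\log\zeta$ and
$\te_m(\s+it)=\int_\s^\infty\te_{m-1}(v+it)\,dv$ for $m\ge1$.
The model for $\te_m$ is the almost surely convergent series
\[
\te_m(\s,X)=\sum_p\sum_{j\ge1}a(p^j)X(p)^j,\qquad
a(p^j)=\frac1{jp^{j\s}(\log p^j)^m}.
\]
For $A\subset\CC$ let
\[
\Delta_T(A)=\PP_T(\te_m(\s+it)\in A)-\PP(\te_m(\s,X)\in A),
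\]
and let $D_{\s,m}(T)$ be the supremum of $|\Delta_T(\cR)|$ over axis-parallel rectangles.

For $m=0$, Harman and Matsumoto \cite{HM} saved a small power of $\log T$.
Lamzouri, Lester, and Radziwi\l\l\ \cite{LLR} proved
$D_{\s,0}(T)\ll(\log T)^{-\s}$ for $1/2<\s<1$, and
$D_{1,0}(T)\ll\log\log T/\log T$. They remarked that this seems to be the limit of
their method, and Nakai \cite{N} recently recorded it as the best known bound.
Theorem 1 of \cite{EIM} extends it to all $m\ge0$ in the form
\begin{equation}\label{old}
D_{\s,m}(T)\ll(\log T)^{-\s}(\log\log T)^{-m}\qquad(1/2<\s<1).
\end{equation}
Theorem 2 of \cite{EIM} treats large deviations, that is, the half-planes
\[
\cH(\alpha,\tau)=\{z\in\CC:\Re e^{-i\alpha}z>\tau\}.
\]
For fixed $\tau$ its error term has the size \eqref{old}.

In \cite{EIM,LLR} the characteristic function is computed from moments, and the error
is the reciprocal of the largest frequency so reached. For $\s>1$ this computation
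stops at frequency $\log T/\log\log T$, however large $\s$ is. We enlarge the range of
frequencies, and we also show that the error is much smaller than its reciprocal.

\subsection{Statement of main results}
Our range of frequencies is
\begin{equation}\label{defU}
U=\begin{cases}
(\log T)^{\s}(\log\log T)^{m+\s-1/2}&\text{if }1/2<\s\le1,\\
(\log T)^{2\s-1}(\log\log T)^{m-6\s^2}&\text{if }\s>1.
\end{cases}
\end{equation}
The first result covers every $\s$ in the Bohr--Jessen theorem.

\begin{theorem}\label{thm1}
Let $\s>1/2$ and $m\in\ZZ_{\ge0}$. For large $T$ we have
\[
D_{\s,m}(T)\ll_{\s,m}U^{-3/2}.
\]
The same bound holds for $|\Delta_T(\cR)|$ uniformly over rectangles of all orientations.
In particular, if $\s>1$, then
$D_{\s,m}(T)\le(\log T)^{-3\s+3/2+o(1)}$.
\end{theorem}

The second result shows that, in the critical strip, the exponent $\s$ of \eqref{old}
can be doubled for a typical half-plane or rectangle. We write $dA$ for area measure
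and $\per$ for perimeter.

\begin{theorem}\label{thm2}
Let $\s>1/2$ and $m\in\ZZ_{\ge0}$. For large $T$ we have
\[
\Big(\int_0^{2\pi}\!\!\int_\RR|\Delta_T(\cH(\alpha,\tau))|^2\,d\tau\,d\alpha\Big)^{1/2}
\ll_{\s,m}\frac{\sqrt{\log\log T}}{U^2},
\]
and, for every bounded rectangle $\cR$,
\[
\Big(\int_0^{2\pi}\!\!\int_\CC|\Delta_T(e^{i\alpha}\cR+z)|^2\,dA(z)\,d\alpha\Big)^{1/2}
\ll_{\s,m}\frac{\sqrt{\per(\cR)\log\log T}}{U^2}.
\]
\end{theorem}

The first bound is $(\log T)^{-2\s+o(1)}$ for $1/2<\s\le1$, and
$(\log T)^{2-4\s+o(1)}$ for $\s>1$. Both theorems are unconditional.

\begin{rem}
One would like to save a power of $T$. For comparison, \cite{LLR} gives
$D_{\s,0}(T)=\Omega(T^{1-2\s-\e})$ in the strip. We prove neither a power saving nor,
for a fixed $\s$, a saving of every power of $\log T$. Theorem \ref{thm2} concerns
absolute errors, and it does not extend the range of $\tau$ in \cite[Theorem 2]{EIM}.
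\end{rem}

\subsection{Outline of the paper}
Section \ref{s2} contains the main step, a formula for characteristic functions of
Dirichlet polynomials up to frequency $U$. In Section \ref{s3} we pass from $\te_m$ to
such a polynomial. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{s4}
and \ref{s5}.

\subsection{Some remarks}
The reduction to a polynomial of length $(\log T)^{O(1)}$ and the use of moments in
Lemma \ref{lemMom} follow \cite{LLR,EIM}. The other ingredients are as follows.

\begin{itemize}
\item[(i)] We raise the characteristic function to the $r$-th power, using $r$
independent shifts of $t$. Among the $r$-tuples of shifts, the box principle finds pairs
whose difference almost removes the first $r\log T$ primes. The larger primes
survive, and they supply the cancellation. Up to powers of $\log\log T$, this reaches
frequency $r^{\s-1}(\log T)^\s$, and $r$ may be nearly $\log T$. We therefore take $r=1$
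for $\s\le1$ and $r$ large for $\s>1$. The case $r=1$ is van der Corput's differencing
along Bohr's almost periods. The use of many shifts is modeled on Vinogradov's
method; see \cite[Chapter 8]{IK}. Lemma \ref{lemBall}(i) uses Esseen's approach \cite{Es}
to concentration functions.

\item[(ii)] Frequencies above $U$ are treated by short shifts of $t$. For Theorem
\ref{thm1} we integrate by parts, with a regularized denominator of the kind used in
Malliavin calculus, as in \cite{NP}. For Theorem \ref{thm2} we combine differencing with
the duality argument of Hal\'asz and Montgomery. Averaging over rotations is a standard
device in discrepancy theory. See \cite{Mo} for both.
\end{itemize}

\section{\textbf{An approximation formula for characteristic functions of Dirichlet polynomials}}\label{s2}

From now on $\s$ and $m$ are fixed and $T$ is large. Constants may depend on $\s$ and $m$,
and $c$ denotes a positive constant that may change from line to line. Put
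\[
L=\log T,\qquad \ell=\log\log T,\qquad Y=U^{10/(\s-1/2)},\qquad
k=\Big\lfloor\frac{L}{10\log Y}\Big\rfloor .
\]
Then $Y\ge L^{19}$, $\log Y\asymp\ell$, and $k\asymp L/\ell$. The index $n$ runs over the
prime powers up to $Y$. For a complex vector $b=(b_n)$ define
\begin{gather*}
F_b(t)=\Re\sum_nb_nn^{-it},\qquad F_b(X)=\Re\sum_nb_nX(n),\\
\Phi_T(b)=\EE_Te^{iF_b(t)},\qquad \Phi(b)=\EE e^{iF_b(X)}.
\end{gather*}
We also put $\beta_p(b)=\sum_j|b_{p^j}|$ and use the norm
$\|b\|=(\sum_p\beta_p(b)^2)^{1/2}$.

Call $g:\RR\to\CC$ \emph{admissible} if $g''(\lambda)=Ce^{-i\theta\lambda}$ for some
$C\in\CC$ and $\theta\in[-1,1]$. Polynomials of degree at most two are admissible. Set
\[
u(g)=\max_{0\le\lambda\le\log Y}|g(\lambda)|,\qquad J_g=|g|+|g'|+|g''|.
\]

\begin{proposition}\label{key}
There is a constant $c_*\in(0,1]$ with the following property. If $g$ is admissible,
$u(g)\le c_*U$, and $b_n=a(n)g(\log n)$, then
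\[
\Phi_T(b)=\Phi(b)+O(e^{-\ell^2})\qquad\text{and}\qquad \Phi(b)\ll\exp(-J_g(0)^c).
\]
\end{proposition}

\subsection{Preliminaries for Proposition \ref{key}}
Let $h$ be a real random variable such that $h/\sqrt T$ has density proportional to
$(\sin(x/4)/x)^4$. Then $\EE|h|\ll\sqrt T$, and $\EE e^{i\lambda h}=0$ for
$|\lambda|\ge T^{-1/2}$. Hence
\begin{equation}\label{orth}
\EE(n_1/n_2)^{-ih}=\EE X(n_1)\overline{X(n_2)}
\qquad\text{for integers }1\le n_1,n_2\le T^{1/3}.
\end{equation}
Write $\Phi^*(b)=\EE e^{iF_b(h)}$.

\begin{lemma}\label{lemMom}
There is an absolute $c_0\in(0,1)$ such that, if
$\sum_p\min\{\beta_p(b),\beta_p(b)^2\}\le c_0k$, then both $\Phi_T(b)$ and $\Phi^*(b)$ are
equal to $\Phi(b)+O(e^{-k})$.
\end{lemma}

\begin{proof}
The variable $F_b(X)$ is a sum of independent centered variables bounded by
$\beta_p=\beta_p(b)$. We bound the terms with $\beta_p>1$ trivially, and apply Hoeffding's
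inequality to the others. This gives
$(\EE F_b(X)^{2k})^{1/2k}\ll\sqrt{c_0}\,k$ with an absolute constant. Thus
$\EE F_b(X)^{2k}/(2k)!\le e^{-k}$ if $c_0$ is small.

The hypothesis implies $\sum_n|b_n|\le\pi(Y)+k\le Y$. The nonzero frequencies of
$F_b(t)^j$ have modulus at least $Y^{-j}$. So for $j\le2k$,
\[
\EE_TF_b(t)^j-\EE F_b(X)^j\ll Y^{2j}/T\le T^{-3/5}.
\]
For $F_b(h)$ these moments agree exactly, by \eqref{orth}. The lemma now follows from the
inequality $|e^{ix}-\sum_{j<2k}(ix)^j/j!|\le x^{2k}/(2k)!$ for real $x$.
\end{proof}

\begin{lemma}\label{lemModel}
We have $|\Phi(b)|\le\exp\big(-\frac16\sum_{p:\,\beta_p(b)\le1}|b_p|^2\big)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the contribution of the powers of $p$ to $F_b(X)$. Then $\EE\xi=0$ and
$\EE\xi^2\ge|b_p|^2/2$. If $\beta_p(b)\le1$, then $|\xi|\le1$, and hence
$|\EE e^{i\xi}|\le1-\frac12\EE\xi^2+\frac16\EE|\xi|^3\le1-\frac13\EE\xi^2$.
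Multiply over $p$.
\end{proof}

\begin{lemma}\label{lemAdm}
Let $g$ be admissible.
\begin{itemize}
\item[(i)] $J_g(\lambda')\ll(1+|\lambda-\lambda'|)^2J_g(\lambda)$ for all real $\lambda,\lambda'$.
\item[(ii)] $u(g)\ell^{-2}\ll J_g(\lambda)\ll u(g)$ for $0\le\lambda\le\log Y-1$.
\item[(iii)] For large $Q$ there is a set $\cQ$ of $\asymp Q/\log Q$ primes in $(Q,eQ]$ on which
$|g(\log p)|\gg J_g(\log Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $|g''|$ is constant. The quantity $\max_{[0,1]}|g|$ is a positive
continuous function of $(\theta,g(0),g'(0),g''(0))$ on the compact set where $J_g(0)=1$.
Since translates of $g$ are admissible, we obtain
$\max_{[\lambda,\lambda+1]}|g|\gg J_g(\lambda)$. Together with (i) this proves (ii).
On $[\lambda,\lambda+1]$ we also have $g'\ll J_g(\lambda)$. Hence $|g|\gg J_g(\lambda)$ on a
subinterval of length $\gg1$, and (iii) follows from the prime number theorem.
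\end{proof}

\subsection{A differencing inequality}
Let $r\ge1$, let $\bh=(h_1,\dots,h_r)$ consist of independent copies of $h$, and put
\[
S_n(\bh)=\sum_{j=1}^rn^{-ih_j}.
\]
Let $\cQ$ be a set of $q$ primes not exceeding $Y$. We say that $\bh$ is \emph{close} to
$\bh'\in\RR^r$ if
\[
\sum_{p\in\cQ}|S_p(\bh)-S_p(\bh')|^2\le c_1rq,
\]
where $c_1\in(0,1]$ is an absolute constant fixed in the next proof. Let $\Pi$ be the
supremum over $\bh'$ of the probability that $\bh$ is close to $\bh'$.

\begin{lemma}\label{lemBall}
\textup{(i)} If $q/r$ is sufficiently large, then $\Pi\le2\exp(-c\min\{q,rk\})$.

\textup{(ii)} If $r=1$, then $\Pi\le(4k/q)^k$.
\end{lemma}

\begin{proof}
Write $z_p=S_p(\bh')$.

(i) Put $\mu=\min\{1/r,\,c_0k/(2q)\}$. Let $\gamma=(\gamma_p)_{p\in\cQ}$ have independent,
rotation invariant complex Gaussian entries with $\EE|\gamma_p|^2=\mu$, and set
$\gamma_n=0$ for $n\notin\cQ$. Since $\EE e^{i\Re\gamma_pz}=e^{-\mu|z|^2/4}$, we have
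\begin{equation}\label{gauss}
\EE_{\bh}\exp\Big(-\frac\mu4\sum_{p\in\cQ}|S_p(\bh)-z_p|^2\Big)\le\EE_\gamma|\Phi^*(\gamma)|^r .
\end{equation}
Each event $\mu/4\le|\gamma_p|^2\le\mu$ has probability $e^{-1/4}-e^{-1}>2/5$.
By Chernoff's bound, with probability at least $1-e^{-cq}$, at least $q/4$ of these events
occur and $\sum_p|\gamma_p|^2\le2\mu q\le c_0k$. In that case Lemmas \ref{lemMom} and
\ref{lemModel} give
\[
|\Phi^*(\gamma)|\le e^{-\mu q/96}+O(e^{-k})\le e^{-\mu q/100},
\]
because $\mu q$ is large and at most $k/2$. As $r\mu\le1$, the right side of \eqref{gauss}
is at most $2e^{-c_1r\mu q}$ for an absolute $c_1\in(0,1]$. With this $c_1$, Markov's
inequality gives $\Pi\le2\exp(-\frac34c_1r\mu q)$, which is (i).

(ii) Now $|z_p|=1$, and closeness implies $|\sum_{p\in\cQ}\bar z_pp^{-ih}|\ge q/2$.
By \eqref{orth}, the $2k$-th absolute moment of this sum is at most $k!\,q^k$.
Apply Markov's inequality.
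\end{proof}

Given $N\le Y$, split $b=b^\flat+b^\sharp$, where $b^\flat$ is supported on $n\le N$ and
$b^\sharp$ on $n>N$. Let $M$ be the least number of Borel sets of $\|\cdot\|$-diameter at most
$\frac12\sqrt{c_0k}$ needed to cover the polydisc
\begin{equation}\label{poly}
\{(v_n)_{n\le N}:|v_n|\le r|b_n|\}.
\end{equation}
In the following inequality $b^\flat$ enters only through $M$.

\begin{proposition}\label{propDiff}
Put $c_2=c_0/200$. Suppose that $\cQ\subset(N,Y]$ and that
\begin{equation}\label{hyp}
r\|b^\sharp\|^2\le c_2k,\qquad r\beta_p(b^\sharp)\le c_2\quad\text{for all }p.
\end{equation}
Then, with constants independent of $r$,
\[
\Phi_T(b)\ll T^{-1/2}+e^{-ck/r}+\exp\Big(-cq\min_{p\in\cQ}|b_p|^2\Big)+(M\Pi)^{1/2r}.
\]
\end{proposition}

\begin{proof}
Shifting $t$ by $h$ changes $\Phi_T(b)$ by $O(|h|/T)$. So it suffices to bound
$\varphi=|\EE_T\EE_he^{iF_b(t+h)}|$. Let $v=v(\bh)$ be the vector with entries
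$b_nS_n(\bh)$. H\"older's inequality gives
\begin{equation}\label{holder}
\varphi^r\le\EE_T\big|\EE_he^{iF_b(t+h)}\big|^r=\EE_T\big|\EE_{\bh}e^{iF_v(t)}\big|.
\end{equation}

We first discard the tuples for which $v^\sharp$ is large. With $\beta_p=\beta_p(b^\sharp)$,
the Cauchy--Schwarz inequality gives
\[
\|v^\sharp\|^2\le W:=\sum_p\beta_p\sum_j|b^\sharp_{p^j}|\,|S_{p^j}|^2 .
\]
Let $\widetilde W$ be obtained from $W$ by replacing $S_n$ with
$\widetilde S_n=\sum_{j\le r}X_j(n)$, where the $X_j$ are independent copies of $X$.
By \eqref{orth}, $\EE W^\nu=\EE\widetilde W^\nu$ for integers $0\le\nu\le k$.
We have $\EE|\widetilde S_n|^{2\nu}\le\nu!\,r^\nu$ for all $\nu$. Therefore
\[
\EE\exp(\beta_p^2|\widetilde S_n|^2)\le(1-r\beta_p^2)^{-1}\le\exp(2r\beta_p^2).
\]
Use Jensen's inequality in the sum over $j$, and independence in the sum over $p$.
This yields $\EE e^{\widetilde W}\le e^{2c_2k}$. With $\nu=\lfloor c_0k/48\rfloor$ we obtain
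\begin{equation}\label{discard}
\PP(W>c_0k/16)\le\nu!\,e^{2c_2k}\Big(\frac{16}{c_0k}\Big)^\nu
\le e^{2c_2k-\nu}\ll e^{-c_0k/100}.
\end{equation}

Partition the remaining tuples into at most $M$ classes $\Omega$, according to the set of
the covering in which $v^\flat$ lies. Classes of probability zero are ignored. Let
$\bh,\bh'$ belong to one class, and put $v'=v(\bh')$. Then
\[
\|v-v'\|\le\tfrac12\sqrt{c_0k}+\|v^\sharp\|+\|v'^\sharp\|\le\sqrt{c_0k},
\]
so Lemma \ref{lemMom} applies to $v-v'$. For $p\in\cQ$ we have $\beta_p(v-v')\le2c_2\le1$.
Hence, unless $\bh$ is close to $\bh'$, Lemma \ref{lemModel} gives
\[
\Phi_T(v-v')\ll E:=e^{-k}+\exp\Big(-\frac{c_1}6\,rq\min_{p\in\cQ}|b_p|^2\Big).
\]

Let $\bh'$ now be an independent copy of $\bh$. Since $\sum_\Omega\PP(\Omega)\le1$,
the Cauchy--Schwarz inequality gives
\begin{align*}
\Big(\sum_\Omega\EE_T\big|\EE_{\bh}\mathbf 1_\Omega e^{iF_v(t)}\big|\Big)^2
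&\le\sum_\Omega\frac1{\PP(\Omega)}\EE_T\big|\EE_{\bh}\mathbf 1_\Omega e^{iF_v(t)}\big|^2\\
&=\sum_\Omega\frac1{\PP(\Omega)}
\EE_{\bh,\bh'}\big[\mathbf 1_\Omega(\bh)\mathbf 1_\Omega(\bh')\Phi_T(v-v')\big].
\end{align*}
The pairs that are not close contribute $O(E)$ in total. The close pairs with
$\bh'\in\Omega$ have probability at most $\PP(\Omega)\Pi$, so they contribute at most
$M\Pi$ in total. With \eqref{holder} and \eqref{discard} this shows that
$\varphi^{2r}\ll e^{-ck}+E+M\Pi$. Taking $2r$-th roots completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Write $u=u(g)$ and $R=J_g(0)$. By Lemma \ref{lemAdm}(ii), $u\ell^{-2}\ll R\ll U$.

We begin with the bound for $\Phi(b)$, where we may assume that $R$ is large. Fix $\kappa$ with
$1/\s<\kappa<2/(2\s-1)$, and apply Lemma \ref{lemAdm}(iii) with $Q=R^\kappa\le Y/e$.
By Lemma \ref{lemAdm}(i), as $R\to\infty$,
\[
\beta_p(b)\le R^{1-\kappa\s+o(1)}\le1\quad(p\in\cQ),\qquad
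\sum_{p\in\cQ}|b_p|^2\ge R^{2-\kappa(2\s-1)-o(1)}.
\]
Lemma \ref{lemModel} now gives $\Phi(b)\ll\exp(-R^c)$.

Next suppose that $u\le L^{\min\{\s,1\}}\ell^{-3}$. Note that $\beta_p(b)\ll up^{-\s}$.
If $\s>1$, then $\sum_p\beta_p(b)\ll u=o(k)$. If $\s\le1$, then
\[
\sum_{p\le L}\beta_p(b)+\sum_{p>L}\beta_p(b)^2\ll uL^{1-\s}\ell+u^2L^{1-2\s}=o(k).
\]
In both cases Lemma \ref{lemMom} gives the required formula.

It remains to treat
\begin{equation}\label{range}
L^{\min\{\s,1\}}\ell^{-3}<u\le c_*U .
\end{equation}
Here $\Phi(b)\ll e^{-\ell^2}$ by what we have proved, so we must show that
$\Phi_T(b)\ll e^{-\ell^2}$. We shall apply Proposition \ref{propDiff} with parameters
$N\le Q\le L^2$ such that $\log N\asymp\ell$, taking $\cQ$ from Lemma \ref{lemAdm}(iii).
For any such choice,
\begin{gather}
q\asymp Q/\ell,\qquad q\min_{p\in\cQ}|b_p|^2\gg u^2Q^{1-2\s}\ell^{-2m-5},\label{low}\\
\beta_p(b^\sharp)\ll u\max\{p,N\}^{-\s}\ell^{-m},\qquad
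\|b^\sharp\|^2\ll u^2N^{1-2\s}\ell^{-2m-1}.\label{up}
\end{gather}

\emph{The case $\s>1$.} Take $c_*=1$, and define $Q,N,r$ by
\[
Q^{2\s-1}=u^2\ell^{-2m-8},\qquad N=Q/\ell^2,\qquad r=\lceil Q/L\rceil .
\]
We have $12\s^2+8\ge(2\s-1)(4\s+9)$. So \eqref{defU} and \eqref{range} give
\[
L^{1/\s}\le Q\le L^2\ell^{-4\s-9},\qquad r\le2L\ell^{-4\s-9}.
\]
By \eqref{up},
\[
r\|b^\sharp\|^2\ll r\ell^{4\s+5}\ll L\ell^{-4},\qquad
r^2\beta_p(b^\sharp)^2\ll\Big(\frac Q{L^2}+\frac1Q\Big)\ell^{4\s+8}\ll\frac1\ell .
\]
Thus \eqref{hyp} holds.

The polydisc \eqref{poly} has $O(N/\ell)$ coordinates. Cover each of its discs by
$L^{O(1)}$ squares of side $1/N$. Products of these squares have bounded diameter, so
$\log M\ll N=o(q)$. On the other hand, $rk\gg q$ and $q/r\gg\min\{Q,L\}/\ell$.
Lemma \ref{lemBall}(i) therefore gives $M\Pi\le e^{-cq}$. Finally, each of $q/r$, $k/r$ and
$q\min_{\cQ}|b_p|^2$ is $\gg\ell^3$, the last by \eqref{low}. Proposition \ref{propDiff}
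yields $\Phi_T(b)\ll e^{-c\ell^3}$.

\emph{The case $1/2<\s\le1$.} Let $\e>0$ be a small constant, on which the implied
constants below do not depend. Take
\[
c_*=\e^\s,\qquad r=1,\qquad N=\e L\ell,\qquad Q=L^{3/2}.
\]
Then $u\le N^\s\ell^{m-1/2}$. By \eqref{up}, $\|b^\sharp\|^2\ll\e k$ and
$\beta_p(b^\sharp)\ll\ell^{-1/2}$. Thus \eqref{hyp} holds for small $\e$.

For a prime $p\le N$ we have
\[
|b_p|\le\ell^{-1/2}(N/p)^\s(\log N/\log p)^m\ll\ell^{-1/2}(N/p)^2 .
\]
Cover the corresponding disc by $O((N/p)^4)$ squares of side $\ell^{-1/2}$. For each of the
$O(\sqrt N)$ higher prime powers up to $N$, use $L^{O(1)}$ squares of side $1/N$.
Products of these squares have diameter $\ll\sqrt{\pi(N)/\ell}\ll\sqrt{\e k}$, which is
acceptable for small $\e$. Hence
\[
\log M\ll\sum_{p\le N}\Big(1+\log\frac Np\Big)+\ell\sqrt N\ll\e L .
\]
Lemma \ref{lemBall}(ii) gives $\Pi\le L^{-k/3}\le e^{-cL}$, with $c$ independent of $\e$.
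So $M\Pi\le e^{-cL/2}$ if $\e$ is small enough. By \eqref{low} and \eqref{range},
$q\min_{\cQ}|b_p|^2\ge L^{3/2-\s-o(1)}\ge L^{1/3}$. Proposition \ref{propDiff} yields
$\Phi_T(b)\ll\exp(-cL^{1/3})$. This completes the proof. \qed

\section{\textbf{From $\te_m(s)$ to a Dirichlet polynomial}}\label{s3}

Put $P(t)=\sum_na(n)n^{-it}$. We use the following known estimate. For fixed $\s>1/2$ and
$m\ge0$, and for any length $3\le Y\le T^{1/135}$,
\[
\EE_T|\te_m(\s+it)-P(t)|^2\ll Y^{1-2\s}+T^{-c}.
\]
For $m=0$ this is the second moment case of \cite[Lemma 4.1]{EIM}. For $m\ge1$ it follows
from Inoue \cite[Theorem 5]{I}, in the form quoted in the proof of \cite[Lemma 5.1]{EIM}.
With our choice of $Y$ it reads
\begin{equation}\label{approx}
\EE_T|\te_m(\s+it)-P(t)|^2\ll U^{-20}.
\end{equation}
For $w\in\CC$ define
\[
\Lambda_T(w)=\EE_T\exp(i\Re\bar wP(t)),\qquad
\Lambda(w)=\EE\exp(i\Re\bar w\,\te_m(\s,X)).
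\]

\begin{lemma}\label{lemChar}
We have $\Lambda(w)\ll\exp(-|w|^c)$ for all $w$, and
\[
\Lambda_T(w)-\Lambda(w)\ll\min\{|w|,U^{-9}\}\qquad(|w|\le c_*U).
\]
\end{lemma}

\begin{proof}
The proof of the bound for $\Phi(b)$ in Proposition \ref{key}, with $g=\bar w$, applies to
the untruncated series. No restriction on $w$ is then needed, and this gives the first claim.

The terms with $p^j>Y$ contribute $O(Y^{1/2-\s})=O(U^{-10})$ to $\te_m(\s,X)$ in $L^2$.
So Proposition \ref{key} gives $\Lambda_T(w)-\Lambda(w)\ll e^{-\ell^2}+|w|U^{-10}\ll U^{-9}$.
The bound $O(|w|)$ holds because $\EE_T|P|^2$ and $\EE|\te_m(\s,X)|^2$ are bounded.
\end{proof}

In particular, $\Re e^{-i\alpha}\te_m(\s,X)$ has a density bounded uniformly in $\alpha$.

\section{\textbf{Discrepancy over all rectangles: Proof of Theorem \ref{thm1}}}\label{s4}

Let $\alpha\in\RR$, and write $e^{-i\alpha}P(t)=x(t)+iy(t)$. Primes on $x$ and $y$ denote
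derivatives in $t$. All estimates below are uniform in $\alpha$. Put
$K(\xi)=(1+\xi^2)^{-1}$ and $\widehat f(s)=\int f(\xi)e^{-is\xi}d\xi$.

\begin{lemma}\label{lemConc}
Uniformly for $d_1,d_2\in\RR$,
\begin{align*}
\EE_T\big[K(U(x-d_1))\,K(\sqrt U(x'-d_2))\,(1+|x''|)\big]&\ll U^{-3/2},\\
\EE_T\big[K(U(x-d_1))\,K(U(y-d_2))\,(1+|y'|)\big]&\ll U^{-2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $(\xi_1,\xi_2,\xi_3;V)$ be $(x,x',x'';\sqrt U)$ or $(x,y,y';U)$. For real $s_1,s_2,s_3$
we have $\sum s_j\xi_j=F_b$ with $b_n=a(n)g(\log n)$, where, respectively,
\[
g(\lambda)=e^{-i\alpha}(s_1-is_2\lambda-s_3\lambda^2)\quad\text{or}\quad
g(\lambda)=e^{-i\alpha}(s_1-is_2-s_3\lambda).
\]
Suppose that $|s_1|\le c_*U/4$, $|s_2|\le c_*V/4$ and $|s_3|\le1$. Then $u(g)\le c_*U$ and
$J_g(0)\gg|s_1|+|s_2|$.

Regard $\Phi(b)$ as a function $f(s_3)$ on $[-1,1]$. By Proposition \ref{key},
$f\ll(1+|s_1|+|s_2|)^{-6}$. Also $f^{(4)}\ll1$, since the model of $\xi_3$ has bounded fourth
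moment. The Landau--Kolmogorov inequality
$\|f''\|_\infty\ll\|f\|_\infty+(\|f\|_\infty\|f^{(4)}\|_\infty)^{1/2}$ then gives
$f''\ll(1+|s_1|+|s_2|)^{-3}$.

Put $\omega=1+Y^2(1-\cos(\xi_3/Y))$. Trivially $|\xi_3|\le Y$, so $1+|\xi_3|\ll\omega$.
Proposition \ref{key} gives
\begin{align*}
\EE_T\big[e^{i(s_1\xi_1+s_2\xi_2)}\omega\big]
&=f(0)-\frac{Y^2}2\big(f(1/Y)-2f(0)+f(-1/Y)\big)+O(Y^2e^{-\ell^2})\\
&\ll(1+|s_1|+|s_2|)^{-3}.
\end{align*}
Convolving $K$ with a Fej\'er kernel produces a function $K^+\gg K$ whose Fourier transform
is bounded and supported in $[-c_*/4,c_*/4]$. By Fourier inversion,
\[
\EE_T\big[K^+(U(\xi_1-d_1))K^+(V(\xi_2-d_2))\,\omega\big]
\ll\frac1{UV}\iint_{\RR^2}\frac{ds_1\,ds_2}{(1+|s_1|+|s_2|)^3}\ll\frac1{UV}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to prove
\begin{equation}\label{goal}
\EE_T[\mathbf 1_{I_1}(x)\mathbf 1_{I_2}(y)]
=\PP\big(e^{-i\alpha}\te_m(\s,X)\in I_1+iI_2\big)+O(U^{-3/2})
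\end{equation}
for intervals $I_j=(d_j,d_j^*]\subset[-U,U]$. Indeed, Chebyshev's inequality removes the
restriction to $[-U,U]$ at a cost $O(U^{-2})$. By \eqref{approx}, $|\te_m-P|\le U^{-2}$
outside a set of $\PP_T$-measure $O(U^{-16})$. Moving the sides of a rectangle by
$2U^{-2}$ changes its probability in the model by $O(U^{-2})$.

Choose a real even Schwartz function $\phi$ such that $\widehat\phi$ is supported in
$[-c_*/4,c_*/4]$ and equals $1$ near $0$. Put
\[
\psi=\mathbf 1_{(0,\infty)}-\mathbf 1_{(0,\infty)}*\phi,\qquad
\Psi(\xi)=\int_{-\infty}^\xi\psi .
\]
The function $\psi$ decays rapidly and is odd away from $0$. Hence $\phi,\psi,\Psi\ll K$.
Let $\chi_j$ be the convolution of $\mathbf 1_{I_j}$ with $U\phi(U\,\cdot)$. Then $\chi_j\ll1$ and
\begin{gather}
\mathbf 1_{I_j}(\xi)=\chi_j(\xi)+\psi(U(\xi-d_j))-\psi(U(\xi-d_j^*)),\label{split}\\
\chi_j'(\xi)\ll UK(U(\xi-d_j))+UK(U(\xi-d_j^*)).\label{deriv}
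\end{gather}
Inserting \eqref{split} into the left side of \eqref{goal} gives three kinds of terms.

First, by Fourier inversion, $\EE_T[\chi_1(x)\chi_2(y)]$ differs from the probability in
\eqref{goal} by
\[
\frac1{4\pi^2}\iint_{\RR^2}\widehat{\mathbf 1}_{I_1}(s_1)\widehat{\mathbf 1}_{I_2}(s_2)
\Big(\widehat\phi(s_1/U)\widehat\phi(s_2/U)\Lambda_T(w)-\Lambda(w)\Big)ds_1\,ds_2,
\]
where $w=e^{i\alpha}(s_1+is_2)$. Since $|\widehat{\mathbf 1}_{I_j}|\le2U$, this is $O(U^{-5})$
by Lemma \ref{lemChar}.

Second, the terms with two factors $\psi$ are $O(U^{-2})$ by Lemma \ref{lemConc}.

Third, consider $\EE_T[\psi(U(x-d))\chi_2(y)]$ for $d\in\{d_1,d_1^*\}$. For almost all $t$,
\[
\psi(U(x-d))=\psi(U(x-d))K(\sqrt Ux')+\frac{x'}{1+Ux'^2}\,\frac d{dt}\Psi(U(x-d)).
\]
We integrate the last term by parts, using
\[
\Big|\frac{x'}{1+Ux'^2}\Big|\le\frac1{\sqrt U},\qquad
\Big|\frac d{dt}\frac{x'}{1+Ux'^2}\Big|\le|x''|K(\sqrt Ux').
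\]
The boundary terms are $O(1/T)$. By \eqref{deriv}, the remaining terms are
\begin{align*}
&\ll\EE_T\big[K(U(x-d))K(\sqrt Ux')(1+|x''|)\big]\\
&\qquad+\sqrt U\sum_{\tilde d\in\{d_2,d_2^*\}}\EE_T\big[K(U(x-d))K(U(y-\tilde d))|y'|\big].
\end{align*}
This is $O(U^{-3/2})$ by Lemma \ref{lemConc}. The terms with $x$ and $y$ interchanged are
treated in the same way, using that lemma with $\alpha+\pi/2$ in place of $\alpha$.
This proves \eqref{goal}.
\end{proof}

\section{\textbf{Mean square discrepancy: Proof of Theorem \ref{thm2}}}\label{s5}

Put $\rho=c_*U/5$. The next bound holds however far the disc is from the origin.

\begin{proposition}\label{propDisc}
Let $\mathcal D$ be a disc of radius $\rho$ whose center $w_0$ satisfies $|w_0|\ge2\rho$. Then
\[
\int_{\mathcal D}|\Lambda_T(w)|^2\,dA(w)\ll\frac\ell U .
\]
\end{proposition}

\begin{proof}
Let $s=|w_0|-\rho$, so that $s\le|w|\le3s$ on $\mathcal D$. Put
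$\delta=\rho/(s\log Y)\le1$ and
\[
f_w(t)=\frac1\delta\int_0^\delta\exp(i\Re\bar wP(t+\theta))\,d\theta .
\]
Write $\Gamma(w)=\EE_Tf_w$ and $G(w,w')=\EE_T[f_w\overline{f_{w'}}]$. Shifting $t$, we find
\[
\Gamma(w)=\Lambda_T(w)+O(1/T),\qquad
|G(w,w')|\le\frac1\delta\int_{-\delta}^\delta|\Phi_T(b^\theta)|\,d\theta+O(1/T),
\]
where $b^\theta_n=a(n)g(\log n)$ with $g(\lambda)=\bar we^{-i\theta\lambda}-\overline{w'}$.

This $g$ is admissible. For $w,w'\in\mathcal D$ and $|\theta|\le\delta$ it satisfies
\[
u(g)\le|w-w'|+3s\delta\log Y\le5\rho=c_*U,\qquad J_g(0)\ge|w-w'|+s|\theta|.
\]
We may therefore apply Proposition \ref{key}. Its error term can be absorbed, since
$|w-w'|+s|\theta|\ll U$. We obtain
\[
G(w,w')\ll\frac1\delta\int_\RR\frac{d\theta}{(1+|w-w'|+s|\theta|)^4}
\ll\frac{\ell}{U(1+|w-w'|)^3}.
\]
Let $B=\int_{\mathcal D}|\Gamma|^2dA$. By the Cauchy--Schwarz inequality in $t$,
\[
B^2=\Big|\EE_T\int_{\mathcal D}\overline{\Gamma(w)}f_w\,dA(w)\Big|^2
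\le\int_{\mathcal D}\int_{\mathcal D}|\Gamma(w)\Gamma(w')G(w,w')|\,dA(w)\,dA(w').
\]
Since $2|\Gamma(w)\Gamma(w')|\le|\Gamma(w)|^2+|\Gamma(w')|^2$, the right side is
$O(B\ell/U)$. Thus $B\ll\ell/U$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first show that
\begin{equation}\label{energy}
\mathcal I:=\int_\CC\frac{|\Lambda_T(w)-\Lambda(w)|^2}{|w|^3}\,dA(w)\ll\frac\ell{U^4}.
\end{equation}
By Lemma \ref{lemChar}, the region $|w|\le2\rho$ contributes $O(U^{-9})$, and $\Lambda(w)$
is negligible outside it. For $j\ge1$, the annulus $2^j\rho\le|w|\le2^{j+1}\rho$ is covered
by $O(4^j)$ discs as in Proposition \ref{propDisc}. These annuli contribute
\[
\ll\sum_{j\ge1}\frac{4^j}{(2^jU)^3}\cdot\frac\ell U\ll\frac\ell{U^4},
\]
which proves \eqref{energy}.

Define $\Delta_T^*$ as $\Delta_T$, with $P(t)$ in place of $\te_m(\s+it)$. The Fourier
transform of $\tau\mapsto\Delta_T^*(\cH(\alpha,\tau))$ has modulus
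$|(\Lambda_T-\Lambda)(se^{i\alpha})|/|s|$. Plancherel's theorem and polar coordinates give
\[
\int_0^{2\pi}\!\!\int_\RR|\Delta_T^*(\cH(\alpha,\tau))|^2\,d\tau\,d\alpha=\frac{\mathcal I}\pi .
\]
Since $|\Delta_T-\Delta_T^*|\le1$, we also have, by \eqref{approx},
\[
\int_\RR|(\Delta_T-\Delta_T^*)(\cH(\alpha,\tau))|^2\,d\tau
\le\EE_T|\te_m(\s+it)-P(t)|\ll U^{-10}.
\]
This proves the first assertion.

For the second, we may assume that $\cR$ is axis-parallel. Each factor of its Fourier
transform $\widehat{\mathbf 1}_\cR(s_1+is_2)$ is at most $\min\{\per(\cR),2/|s_j|\}$ in
modulus. Hence, for $s>0$,
\[
\int_0^{2\pi}|\widehat{\mathbf 1}_\cR(se^{i\alpha})|^2\,d\alpha
\ll\frac1{s^2}\int_0^{\pi/4}\min\Big\{\per(\cR),\frac1{s\alpha}\Big\}^2d\alpha
\ll\frac{\per(\cR)}{s^3}.
\]
The Fourier transform of $z\mapsto\Delta_T^*(e^{i\alpha}\cR+z)$ has modulus
$|\widehat{\mathbf 1}_\cR(e^{-i\alpha}w)|\,|\Lambda_T(w)-\Lambda(w)|$. So Plancherel's
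theorem gives
\[
\int_0^{2\pi}\!\!\int_\CC|\Delta_T^*(e^{i\alpha}\cR+z)|^2\,dA(z)\,d\alpha\ll\per(\cR)\,\mathcal I .
\]
Finally, the symmetric difference of a rectangle and its translate by $z$ has area at most
$|z|$ times the perimeter. Therefore
\[
\int_\CC|(\Delta_T-\Delta_T^*)(e^{i\alpha}\cR+z)|^2\,dA(z)
\le\per(\cR)\,\EE_T|\te_m(\s+it)-P(t)|\ll\frac{\per(\cR)}{U^{10}}.
\]
Together with \eqref{energy}, these two estimates prove the second assertion.
\end{proof}

\end{document}
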